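\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{examplex}[theorem]{Example}
\newenvironment{example}{\begin{examplex}}{\hfill$\diamond$\end{examplex}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=1pt}

\title{\textbf{A Shortcut to the Best Slices of a Polytope}}
\author{Claude}
\date{Autonomous unpublished manuscript}

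\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{MSC classes: 52B55, 52A38, 52C35, 14P10.}
\footnotetext{Keywords: polytopes, hyperplane sections, slicing chambers,
divergence theorem, optimal slices.}}

\begin{abstract}
Brandenburg, De Loera, and Meroni sorted the hyperplane sections of a polytope
into polynomially many chambers, proved that the integral of a polynomial is a
rational function on each chamber, and derived algorithms for optimal sections.
We give a short proof of these theorems. Instead of triangulating the moving
section, we integrate by parts along an edge that meets the hyperplane. This
passes the problem from a face of the fixed polytope to its facets. The resulting
induction covers chambers of every dimension, produces denominators that do not
vanish, and computes its formulas in polynomial time in fixed dimension.
\end{abstract}

\section{Introduction}

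How long is the chord in Figure~\ref{fig:shadow}? One way to answer is to locate
its endpoints. Another is to notice that the chord is a shadow, cast in the
direction of an edge by the part of the boundary that lies beyond it. In this
article we follow the second way in every dimension. It leads to a short proof of
the main theorems of Brandenburg, De Loera, and Meroni \cite{BDM25} on the affine
hyperplane sections, or \emph{slices}, of a polytope.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.2]
\fill[black!10] (1,0.2)--(1,1)--(0,2)--(-0.6,1.4)--cycle;
\draw (-1,-1)--(1,-1)--(1,1)--(0,2)--(-1,1)--cycle;
\draw[very thick] (1,0.2)--(1,1)--(0,2)--(-0.6,1.4);
\draw (-1.3,1.925)--(1.7,-0.325) node[right] {$H$};
\draw[very thick,magenta] (1,0.2)--(-0.6,1.4);
\draw[->,dashed] (1,1)--(0.543,0.543);
\draw[->,dashed] (0.5,1.5)--(-0.029,0.971);
\node[left] at (-1,-1) {$v_1$}; \node[right] at (1,-1) {$v_2$};
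\node[right] at (1,1) {$v_3$}; \node[above] at (0,2) {$v_4$};
\node[left] at (-1,1) {$v_5$};
\end{tikzpicture}
\caption{A slice as the shadow of the bold path, cast parallel to the edge
$[v_5,v_4]$. See Example~\ref{ex:chord}.}
\label{fig:shadow}
\end{figure}

Extremal slices have a long history. Sharp bounds for central slices of the cube
go back to \cite{Vaa79,Bal86}, and recovering a body from its slices is a main
theme of geometric tomography \cite{Gar06}. The finite description of all slices
of a polytope in \cite{BDM25} has since been applied to moments of slabs
\cite{BDLM26} and to ham-sandwich cuts \cite{BDM26}.

\medskip
\noindent{\bf Our contributions.}
We reprove Theorems 1.1, 1.2, and 1.3 of \cite{BDM25}. As in that paper,
polytopes are full-dimensional, and one of lower dimension is to be considered in
its affine hull. We number the vertices once and for all. The \emph{standard
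equation} of a hyperplane $H$ is $\ip ux=\beta$, where $\|u\|=1$ and the first
vertex $v\notin H$ satisfies $\ip uv>\beta$.

\begin{theorem}\label{thm:structure}
Let $P\subset\R^d$ be a polytope with $n$ vertices. Each pair
$(\mathcal R,\mathcal C)$ in Table~\ref{tab:pairs} gives a parametric
decomposition of the space of affine hyperplanes into slicing chambers, in which
a region of $\mathcal R$ determines the chambers of the parametric arrangement
$\mathcal C$. For both pairs, and for regions and chambers of all dimensions:
\begin{enumerate}
\item Two hyperplanes over the same region lie in the same slicing chamber if and
only if they meet the same vertices and edges of $P$. For open chambers this is a
condition on the edges alone. The two slices are then combinatorially equivalent
and have the same pulling triangulations.
\item There are at most $\big(2\binom nd+1\big)^d(2n+1)^d$ rotational and at most
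$n^{2d}(2n+1)$ translational slicing chambers.
\item For every polynomial $f$, the integral $\int_{P\cap H}f\dx$ is given on each
slicing chamber by a rational function of the standard equation $(u,\beta)$, with
no pole in the chamber. Given $P$ and $f$, this function depends only on the
vertices and edges met by $H$. The case $f=1$ is the volume.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
{\def\arraystretch{1.4}
\begin{tabular}{c|c|c|c}
& \textbf{Hyperplane} & \textbf{Members of $\mathcal R$}
& \textbf{Members of $\mathcal C$}\\ \hline
rotational & $\ip u{x+t}=0$ & $\aff(-w_1,\dots,-w_d)$
& $\{u\mid \ip u{v+t}=0\}$\\
& & (cocircuit arrangement) & (central arrangement)\\ \hline
translational & $\ip ux=\beta$ & $(v-w)^\perp$
& $\{\beta\mid \ip uv=\beta\}$\\
& & (sweep arrangement) & (parallel arrangement)
\end{tabular}}
\caption{The two pairs of \cite{BDM25}. Here $v\ne w$ are vertices, and
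$w_1,\dots,w_d$ are affinely independent vertices.}
\label{tab:pairs}
\end{table}

The wording of (i) makes explicit two conventions of the original statement.
Remark~\ref{rmk:reading} shows that neither can be dropped.

Let us compare with earlier work. Central slices were organized into cells in
\cite{Fil92,BBMS22}. To prove (iii), the authors of \cite{BDM25} triangulate the
slice, parametrize its vertices, and express the volume of each simplex as a
determinant of constant sign. They then expand $f$ in powers of linear forms and
apply the simplex formula of \cite{LA01,BBDKV11}. This is done for each type of
chamber, and lower-dimensional chambers are reached by taking closures. The later
papers \cite{BDLM26,BDM26} keep this method. The idea of working with a single
arrangement in $\R^{d+1}$ appears in \cite{BDM26}, and its combinatorics is
developed in \cite[Section~2]{BBBP26}. We adopt it, and
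Proposition~\ref{prop:signs} is essentially contained in the latter paper.

What we change is the integration. We apply the divergence theorem to the part of
a face that lies above $H$, with an antiderivative that vanishes on $H$. The new
facet created by the cut then contributes nothing, so only faces of $P$ appear in
the induction. No triangulation, simplex formula, expansion of $f$, or limit is
needed. Reducing integrals to facets by Stokes' theorem is a well-known device:
see \cite{Bar93} for exponentials, \cite{Las98} for homogeneous functions, and
\cite{BPS14} for functions of a linear form. Closest to our use of it is
\cite{KB22}, which computes volumes of truncated three-dimensional polyhedra
recursively. Our addition is to treat the hyperplane as a variable and to
integrate along an edge that meets it. The direction of such an edge stays
transversal to $H$ throughout the chamber.

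The second theorem of \cite{BDM25} bounds the number of combinatorial types of
slices by $O(2^dn^{2d+1})$. The single arrangement gives a smaller bound.

\begin{theorem}\label{thm:types}
The slices of a $d$-polytope with $n$ vertices have at most $2(2n-1)^d$
combinatorial types.
\end{theorem}

The third theorem is algorithmic. Write $f_k$ for the number of $k$-dimensional
faces, $H$ for an affine hyperplane, and $H_0$ for a hyperplane through the
origin. Let $H_0^+$ be a closed halfspace bounded by $H_0$, and let $\pi_H$ be the
orthogonal projection onto $H$.

\begin{theorem}\label{thm:algorithm}
Let $P\subset\R^d$ be a rational polytope, let $f\in\Q[x_1,\dots,x_d]$, and let
$w$ be a rational weight function on the $(k+1)$-dimensional faces of $P$. There
are algorithms that maximize and minimize each of the following:
\begin{enumerate}
\item $\vol(P\cap H)$ and $\int_{P\cap H}f\dx$;
\item $f_k(P\cap H)$ and $f_k(P\cap H_0^+)$;
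\item $\sum_{F\cap H\neq\emptyset}w(F)$;
\item $\int_{P\cap H_0^+}f\dx$;
\item $\int_{\pi_{H_0}(P)}f\dx$, or more generally $\int_{\pi_H(P)}f\dx$.
\end{enumerate}
They return the supremum or infimum, and an optimal solution whenever one exists.
For fixed $d$, their running time is polynomial in the input size and $\deg f$.
\end{theorem}

\noindent{\bf Overview:}
Section~\ref{sec:main} contains the main argument, Theorem~\ref{thm:rational}. In
Section~\ref{sec:chambers} we recover the two decompositions and prove
Theorems~\ref{thm:structure} and~\ref{thm:types}. Theorem~\ref{thm:algorithm} is
proved in Section~\ref{sec:complexity}. We use the divergence theorem and basic
facts on polytopes and cones \cite{Zie95}. For the algorithms we also use linear
programming and the same routine from real algebraic geometry as \cite{BDM25}.

\section{Signs and Shadows}\label{sec:main}

Let $V$ be the vertex set of $P$. We identify $(u,\beta)\in\R^{d+1}$ with the
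affine function $\ell(x)=\ip ux-\beta$. For $u\neq0$ we put $H=\{\ell=0\}$ and
$H^+=\{\ell\geq0\}$. The \emph{sign vector} of $\ell$ is
$\sigma=(\sign\ell(v))_{v\in V}$, and the \emph{cell} $C_\sigma$ is the set of all
$\ell$ with sign vector $\sigma$. We call a vertex positive, negative, or zero
according to its sign. Reversing the orientation of $H$ replaces $\sigma$ by
$-\sigma$.

\subsection{Signs of the vertices}

We first check that the sign vector records the combinatorics of the slice. Recall
that a \emph{pulling triangulation} of a polytope with ordered vertices joins the
first vertex to the pulling triangulations of the facets not containing it
\cite[Section~4.3]{DRS10}.

\begin{prop}\label{prop:signs}
Two hyperplanes meet the same vertices and edges of $P$ if and only if their sign
vectors agree up to sign. The sign vector determines the faces of $P$ met by $H$,
the face lattice and pulling triangulations of $P\cap H$, and the face numbers of
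$P\cap H^+$.
\end{prop}

\begin{proof}
A face misses $H$ exactly when all its vertices have the same nonzero sign, so
$\pm\sigma$ determines the faces met. Conversely, delete from the graph of $P$ the
vertices and edges that meet $H$. What remains is the disjoint union of the
subgraphs induced by the positive and by the negative vertices. The first is
connected or empty: from any vertex, an $\ell$-increasing path leads to the face
maximizing $\ell$, whose graph is connected. The same holds for the second. Hence
the remaining components determine $\pm\sigma$.

The faces of $P\cap H$ are the sets $F\cap H$, one for each face $F$ whose relative
interior meets $H$, and they are ordered as these faces are. Such an $F$ either has
only zero vertices, and then $\dim(F\cap H)=\dim F$, or has both positive and
negative vertices, and then $\dim(F\cap H)=\dim F-1$. So $\sigma$ determines the
face lattice, which is all that the definition of pulling uses. The other faces of
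$P\cap H^+$ are the sets $F\cap H^+$, of dimension $\dim F$, one for each $F$ with
a positive vertex.
\end{proof}

\subsection{Halfspaces and slices}

For a face $F$ put $F_>=F\cap\{\ell>0\}$. Integrals over $F$ and $F_>$ use Lebesgue
measure on $\aff F$, which is counting measure if $F$ is a vertex. Integrals over
$P\cap H$ use Lebesgue measure on $H$. For a facet $G$ of $F$, let $\nu_{F,G}$ be
its outer unit normal within $\aff F$.

Fix $\sigma$. An edge $[a,b]$ is \emph{rising} if $\sigma_a\leq0<\sigma_b$, and its
\emph{direction} is $e=b-a$. The basic observation is that
\[
\ip ue=\ell(b)-\ell(a)>0\qquad\text{on all of }C_\sigma .
\]
Let $A_\sigma$ be the $\R$-algebra generated by $u_1,\dots,u_d,\beta$ and the
fractions $1/\ip ue$ for the rising edges. Its elements are rational functions
with no pole in $C_\sigma$.

Suppose that $F$ contains a rising edge with direction $e$. Then $F\cap H^+$ is a
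polytope of dimension $\dim F$. Its boundary consists of $F\cap H$ and the sets
$G_>$, where $G$ runs over the facets of $F$. For a polynomial $g$, the divergence
theorem applied to the vector field $ge$ reads
\begin{equation}\label{eq:div}
\int_{F_>}\partial_eg\dx=\sum_G\ip e{\nu_{F,G}}\int_{G_>}g\dx
+\ip e\nu\int_{F\cap H}g\dx .
\end{equation}
Here $\nu$ is the outer unit normal of $\aff F\cap H^+$ within $\aff F$, and the
last integral is $(\dim F-1)$-dimensional. We use \eqref{eq:div} twice: once so
that its last term vanishes, and once so that its left side does.

\begin{theorem}\label{thm:rational}
Let $f$ be a polynomial in $x$ with coefficients in $A_\sigma$.
\begin{enumerate}
\item For every face $F$, the integral $\int_{F_>}f\dx$ is given on $C_\sigma$ by
an element of $A_\sigma$.
\item If $\sigma$ has a positive entry, then $\int_{P\cap H}f\dx$ is given on
$C_\sigma\cap\{\|u\|=1\}$ by an element of $A_\sigma$.
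\end{enumerate}
\end{theorem}

\begin{proof}
(i) We use induction on $\dim F$, for all $f$ at once. If $F$ has no positive
vertex, the integral is zero. If all its vertices are positive, then $F_>=F$, and
the integral is a linear combination of the coefficients of $f$ with the constant
weights $\int_Fx^\alpha\dx$. These two cases cover $\dim F=0$. Otherwise $F$ has a
rising edge, since its graph is connected. Let $e$ be its direction, and put
\begin{equation}\label{eq:primitive}
\tau(x)=\frac{\ell(x)}{\ip ue},\qquad
g(x)=\int_{-\tau(x)}^0f(x+se)\,\mathrm ds .
\end{equation}
Both are polynomials with coefficients in $A_\sigma$, and $g$ vanishes on $H$.
From $\tau(x+re)=\tau(x)+r$ we get
$g(x+re)=\int_{-\tau(x)}^rf(x+se)\,\mathrm ds$, so $\partial_eg=f$. Thus
\eqref{eq:div} becomes
\begin{equation}\label{eq:recursion}
\int_{F_>}f\dx=\sum_G\ip e{\nu_{F,G}}\int_{G_>}g\dx ,
\end{equation}
and the induction hypothesis applies to each term.

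(ii) If all vertices are positive, the slice is empty. Otherwise take a rising edge
of $P$, and let $e$ and $\tau$ be as above. The polynomial $f(x-\tau(x)e)$ is
constant in direction $e$ and equals $f$ on $H$. Insert it into \eqref{eq:div} with
$F=P$ and $\nu=-u$. This gives
\begin{equation}\label{eq:slice}
\int_{P\cap H}f\dx=\frac1{\ip ue}\sum_G\ip e{\nu_{P,G}}
\int_{G_>}f\big(x-\tau(x)e\big)\dx ,
\end{equation}
which lies in $A_\sigma$ by (i).
\end{proof}

No genericity was assumed: $H$ may contain vertices of $P$, or a whole facet.

\begin{example}\label{ex:chord}
Figure~\ref{fig:shadow} shows the pentagon of \cite{BDM25}, with vertices
$v_1,\dots,v_5$ equal to $(-1,-1)$, $(1,-1)$, $(1,1)$, $(0,2)$, $(-1,1)$, and a
line with sign vector $(-,-,+,+,-)$. Take $f=1$ and $e=v_4-v_5=(1,1)$. In the sum
in \eqref{eq:slice}, the edge $[v_5,v_4]$ contributes $0$ and the edge $[v_3,v_4]$
contributes $2$. By \eqref{eq:recursion}, the edge $[v_2,v_3]$ contributes
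$\ell(v_3)/u_2$. Hence
\[
\vol(P\cap H)=\frac1{u_1+u_2}\Big(2+\frac{u_1+u_2-\beta}{u_2}\Big)
=\frac{u_1+3u_2-\beta}{u_2(u_1+u_2)} .
\]
The line drawn has $u=(\frac35,\frac45)$ and $\beta=\frac{19}{25}$, so the chord
has length $2$.
\end{example}

\subsection{Projections}

Projections are shadows by definition, and Cauchy's classical argument applies to
them directly. Let $\|u\|=1$, so that $\pi_H(x)=x-\ell(x)u$. The facets $G$ with
$\ip u{\nu_{P,G}}>0$ project onto a tiling of $\pi_H(P)$, and the Jacobian on $G$
is $\ip u{\nu_{P,G}}$. Therefore
\begin{equation}\label{eq:projection}
\int_{\pi_H(P)}f\dx=\sum_{G:\ \ip u{\nu_{P,G}}>0}\ip u{\nu_{P,G}}
\int_Gf\big(x-\ell(x)u\big)\dx .
\end{equation}
Once the signs of the linear forms $\ip u{\nu_{P,G}}$ are fixed, this is a
polynomial in $(u,\beta)$.

\section{Recovering the two types of chambers}\label{sec:chambers}

Both decompositions in Table~\ref{tab:pairs} are ways of running through the cells
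$C_\sigma$. They inherit their properties from Section~\ref{sec:main}.

\subsection{Rotating and translating}

The rotational pair has parameter $t\in\R^d$ and describes the functions
$\ell(x)=\ip u{x+t}$ as $u\neq0$ varies. The translational pair has parameter
$u\neq0$ and describes the functions $\ell(x)=\ip ux-\beta$ as $\beta$ varies.
Either way, every hyperplane occurs. A \emph{region} is a relatively open cell of
$\mathcal R$, of any dimension. A hyperplane lies \emph{over} a region if it is
described by a parameter in that region.

In both cases the members of $\mathcal C$ are the equations $\ell(v)=0$ for
$v\in V$. So the chambers of $\mathcal C$ are labelled by sign vectors. The
rotational half of the next lemma is from \cite{BM24}. We prove it directly, by the
standard argument that cocircuits generate covectors.

\begin{lemma}\label{lem:labels}
For either pair, the set of labels of the chambers of $\mathcal C$ is constant as
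the parameter varies in a region of $\mathcal R$.
\end{lemma}

\begin{proof}
A region of the sweep arrangement fixes the order of the numbers $\ip uv$,
including ties. This order determines the sign vectors obtained as $\beta$ varies.

In the rotational case, a nonzero sign vector $\sigma$ is a label exactly when some
$\ell\in C_\sigma$ vanishes at $-t$. The closure of $C_\sigma$ is a pointed cone in
$\R^{d+1}$, because only $\ell=0$ vanishes on $V$. Let $\ell_1,\dots,\ell_r$
generate its extreme rays. Then $C_\sigma$ consists of their combinations with
strictly positive coefficients. So $\sigma$ is a label exactly when the numbers
$\ell_i(-t)$ are all zero or take both signs. Being extreme, each $\ell_i$
satisfies $d$ independent equations $\ell(v)=0$, that is, it vanishes at $d$
affinely independent vertices. Hence $\{t\mid\ell_i(-t)=0\}$ belongs to
$\mathcal R$, and the sign of $\ell_i(-t)$ is constant on each region.
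\end{proof}

For a region $R$ and one of its labels $\sigma$, the \emph{slicing chamber}
$(R,\pm\sigma)$ consists of the hyperplanes over $R$ with sign vector $\pm\sigma$.
In the rotational case, the sign $\pm$ identifies opposite chambers of
$\mathcal C$, which describe the same hyperplanes. In the translational case it
only joins the two outer chambers, whose hyperplanes miss $P$.

\subsection{Counting the chambers}

All our counts come from the following classical induction \cite{Buc43}.

\begin{lemma}\label{lem:count}
A list of $m$ affine functions on $\R^k$ takes at most $(2m+1)^k$ sign vectors.
\end{lemma}

\begin{proof}
This is clear if $m=0$ or $k=0$. By induction, the signs of the first $m-1$
functions cut $\R^k$ into at most $(2m-1)^k$ convex sets. A constant last function
splits none of them. A nonconstant one splits only those meeting its zero
hyperplane, each into at most three parts, and by induction there are at most
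$(2m-1)^{k-1}$ of these. Finally, $(2m-1)^k+2(2m-1)^{k-1}\leq(2m+1)^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The decompositions exist by Lemma~\ref{lem:labels}. Part (i) is
Proposition~\ref{prop:signs}, since the hyperplanes of an open chamber contain no
vertex. For (ii), apply Lemma~\ref{lem:count} twice. The rotational pair has at
most $(2\binom nd+1)^d$ regions, each with at most $(2n+1)^d$ labels. The
translational pair has at most $(2\binom n2+1)^d\leq n^{2d}$ regions, each with at
most $2n+1$ labels.

For (iii), the standard equations of the hyperplanes in a slicing chamber all have
the same sign vector, namely the one of $\pm\sigma$ whose first nonzero entry is
positive. It is determined by the vertices and edges met, and
Theorem~\ref{thm:rational}(ii) provides one rational function for its whole cell.
\end{proof}

In rotational coordinates one substitutes $\beta=-\ip ut$. The integral of $f$ over
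$(P+t)\cap u^\perp$ is then rational in $(t,u)$ as well. Indeed, it equals
$\int_{P\cap H}f(x+t)\dx$, and the coefficients of $f(x+t)$ are polynomials in $t$.

\begin{proof}[Proof of Theorem~\ref{thm:types}]
Fix a vertex $v$ and rescale $\ell$ so that $\ell(v)\in\{0,1\}$. Each of these two
conditions defines an affine space of dimension $d$. On it, the values at the other
$n-1$ vertices take at most $(2n-1)^d$ sign vectors. Now apply
Proposition~\ref{prop:signs}.
\end{proof}

\begin{remark}\label{rmk:reading}
The equivalence in Theorem~\ref{thm:structure}(i) has to be read within a region.
For the pentagon, the lines $\pm x_1+4x_2=6$ meet the same edges but lie over
different regions of the sweep arrangement. If chambers with equal labels are glued
across regions, then both decompositions become the partition into the sets
$C_\sigma\cup C_{-\sigma}$. By Proposition~\ref{prop:signs} the equivalence then
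holds globally, and our proof of (iii) is unchanged.

Likewise, ``the same triangulations'' in \cite{BDM25} means that there is a common
triangulation, as specified in \cite[Section~2.1]{BDLM26}. It cannot mean that all
triangulations are common. Consider the polytope in $\R^4$ given by
\[
0\leq x_1\leq2,\quad 0\leq x_2\leq x_4,\quad x_1+x_2\leq x_4+1,\quad
0\leq x_3\leq1,\quad 1\leq x_4\leq4 .
\]
For $1<s<4$, the hyperplanes $x_4=s$ have one sign vector and cut out pentagonal
prisms. The vertices $(2,0,0)$, $(0,s,0)$, $(2,s-1,1)$, $(1,s,1)$ of the prism span
a tetrahedron for $s=3$, and placing the other vertices extends it to a
triangulation. For $s=2$ these four vertices are coplanar.
\end{remark}

\section{Computational complexity of the optimal slices}\label{sec:complexity}

From now on the input is rational, and ``polynomial'' refers to the input size and
$D=\deg f$, with $d$ fixed. In this setting the face lattice of $P$ can be computed
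in polynomial time. We first observe that the proof of Theorem~\ref{thm:rational}
is already an algorithm.

\begin{prop}\label{prop:formulas}
For each $\sigma$, the formulas for $\int_{P_>}f\dx$ and $\int_{P\cap H}f\dx$ in
Theorem~\ref{thm:rational} can be computed in polynomial time as fractions
$p_\sigma/q_\sigma$, where $p_\sigma,q_\sigma\in\Q[u,\beta]$ and $q_\sigma>0$ on
$C_\sigma$. For each choice of signs, the polynomial \eqref{eq:projection} also has
rational coefficients and can be computed in polynomial time.
\end{prop}

\begin{proof}
Run \eqref{eq:recursion} and \eqref{eq:slice}. The integral over a whole face $F$
is computed by the same step with no cut: take any edge direction $e$ of $F$, use
$\tau(x)=\ip ex/\ip ee$ in \eqref{eq:primitive}, and apply the divergence theorem
on $F$. At a vertex we evaluate the integrand.

To keep the constants rational, choose for each face $F$ a basis $B_F$ of its
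direction space. Take the standard basis for $P$, and differences of vertices
otherwise. Divide all integrals over $F$ and $F_>$ by the volume $\mu_F$ of the
parallelepiped spanned by $B_F$, so that $\mu_P=1$. The constant
$\ip e{\nu_{F,G}}$ is replaced by $\ip e{\nu_{F,G}}\mu_G/\mu_F$. Up to sign, this
is the determinant of $(e,B_G)$ in the basis $B_F$, which is rational. The sign
records whether $e$ leaves or enters $F$ through $G$. In the same way, the vectors
$\mu_G\nu_{P,G}$ arising in \eqref{eq:projection} are rational.

The recursion has depth at most $d$ and branches over facets, so it has
polynomially many nodes. Each integrand is a fraction in the $2d+1$ variables
$x,u,\beta$. A step consists of a substitution and at most one integration. It
raises the degree in $x$ by at most one, and multiplies the denominator by a power
of $\ip ue$ with exponent at most $D+d$. Over a bounded number of steps, degrees
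and bit sizes therefore stay polynomial. Finally we add the resulting fractions
over the product of their denominators. This takes polynomial time because the
number of variables is fixed, and the product is positive on $C_\sigma$.
\end{proof}

The optimization itself is done by the following standard routine.

\begin{lemma}[{\cite[Algorithm 14.9]{BPR06}}]\label{lem:BPR}
Let $S\subset\R^k$ be a nonempty set given by a Boolean combination of polynomial
equations and inequalities over $\Q$. One can compute the infimum on $S$ of a given
polynomial over $\Q$, and a minimizer if there is one, in terms of real algebraic
numbers. For fixed $k$, the running time is polynomial in the size of the
description, the degrees, and the bit sizes.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
We list the sign vectors by adding one vertex at a time. Each partial sign vector
has three possible extensions, which we test by linear programming. By homogeneity,
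$>0$ and $<0$ may be replaced by $\geq1$ and $\leq-1$. By Lemma~\ref{lem:count} the
list has polynomial length at every stage. We discard $\sigma=0$ and keep a
hyperplane for every other sign vector. For the two constant sign vectors, any
hyperplane missing $P$ will do. For the central problems we add the constraint
$\beta=0$.

By Proposition~\ref{prop:signs} and its proof, the objectives in (ii) and (iii) can
be read off from $\sigma$ and the face lattice. We compare their values over the
list.

For (i), let $\sigma$ run over the sign vectors with a positive entry, which
account for all hyperplanes. Take the fractions from
Proposition~\ref{prop:formulas}, and put
\[
S=\bigcup_\sigma\big\{(u,\beta,z)\in\R^{d+2}\ \big|\ (u,\beta)\in C_\sigma,\
\|u\|^2=1,\ q_\sigma z=p_\sigma\big\}.
\]
Since $q_\sigma$ does not vanish on $C_\sigma$, the set $S$ is exactly the graph of
the objective function. Its description has polynomial size, so we apply
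Lemma~\ref{lem:BPR} to $z$ or $-z$.

For (iv) we do the same with $\beta=0$, all nonzero sign vectors, and the formulas
for $P_>$, which differs from $P\cap H^+$ by a null set. For (v) we list the sign
vectors of the rational linear forms $\ip u{\mu_G\nu_{P,G}}$ instead and use
\eqref{eq:projection}, imposing $\beta=0$ in the central case.
\end{proof}

\begin{remark}
The slice of largest volume always exists, by upper semicontinuity. The optima in
(iv) and in the central case of (v) exist by continuity on the sphere. For a
general $f$, however, the proviso in Theorem~\ref{thm:algorithm} is needed. Let
$P=[0,1]^2$ and $f=2x_1-4x_2-1$. A chord with positive integral must join a point
$(a,0)$ to a point $(1,h)$ with $a>2h>0$. Its integral is
\[
(a-2h)\sqrt{(1-a)^2+h^2}\ \leq\ (a-2h)(1-a+h)\ \leq\ \tfrac14(1-h)^2\ <\ \tfrac14 .
\]
For $a=\frac12$ and $h\to0$ the integral tends to $\frac14$, so the supremum is not
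attained.
\end{remark}

\end{document}
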